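\documentclass[a4paper,10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\var}{\mathsf{Var}}
\newcommand{\erfc}{\mathrm{erfc}}
\newcommand{\spinv}{\mathsf{spinv}}
\newcommand{\ginv}[2]{\mathsf{ginv}_{#1}(#2)}
\newcommand{\bydef}{\overset{\mathrm{def}}{=}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\set}[1]{\left\lbrace#1\right\rbrace}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
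\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\setC}{\mathcal{C}}
\newcommand{\setE}{\mathcal{E}}
\newcommand{\setK}{\mathcal{K}}
\newcommand{\setS}{\mathcal{S}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Stability of the Sparse Pseudoinverse:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among the generalized inverses of a Gaussian matrix, consider the one with the least entrywise $\ell^p$ norm; for $p=1$ this is the \emph{sparse pseudoinverse}. Dokmani\'c and Gribonval proved a finite-size concentration bound for its Frobenius norm when $1\le p\le 2$. We give a short proof of their theorem. It applies Gordon's inequality once to the matrix and once to its transpose, and ends with the identity
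$(a+b)(a\rho^2+b)-(a\rho+b)^2=ab(\rho-1)^2$.
The numbers $a$ and $b$ are read off a tangent to a convex function, so that no saddle point has to be computed or perturbed.

The proof covers all $1\le p<\infty$ and gives explicit constants. We also show that the non-degeneracy hypothesis of the original theorem, which had been verified for $p=1$ and $p=2$, holds for every such $p$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A matrix $\mA\in\R^{m\times n}$ with more columns than rows has many generalized inverses, that is, matrices $\mX\in\R^{n\times m}$ such that $\mA\mX\mA=\mA$. One way to choose among them is to minimize an entrywise norm:
\[
  \ginv{p}{\mA}\bydef\argmin_{\mX}\ \sum_{i,j}\abs{x_{ij}}^p\quad\text{subject to}\quad \mA\mX\mA=\mA .
\]
The choice $p=2$ gives the Moore-Penrose pseudoinverse (MPP). The choice $p=1$ gives the sparse pseudoinverse $\spinv(\mA)$, which generically has only $m^2$ non-zero entries and is therefore cheaper to apply.

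The saving is paid for in stability. A generalized inverse amplifies white noise in proportion to its Frobenius norm, and this norm is smallest for the MPP. Dokmani\'c and Gribonval \cite[Theorem 3.1]{DG17} quantified the loss for iid Gaussian matrices. For $1\le p\le2$, and under a non-degeneracy hypothesis, they showed that $\frac nm\norm{\ginv{p}{\mA}}_F^2$ is close to a deterministic number $(\alpha^*)^2$ except with exponentially small probability. The purpose of this paper is to prove their theorem in about two pages.

\subsection{Prior Art}

The proof in \cite{DG17}, and in the journal version \cite{DG19}, treats one column at a time. A bound on the least singular value turns the constrained problem into a lasso, which is then restricted to a ball. The convex Gaussian min-max theorem (CGMT) \cite{TOH15} and several exchanges of minima and maxima lead to a random function of two scalars. This function is shown to concentrate uniformly, the saddle point of its deterministic counterpart is computed, and strong convexity localizes the minimizer. The restriction to a ball is then removed. Both papers verify the hypothesis only for $p\in\set{1,2}$ and leave the case $p>2$ open.

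A column of $\ginv{p}{\mA}$ is what statisticians call a minimum-norm interpolator of pure noise. Koehler, Zhou, Sutherland, and Srebro \cite{KZSS21} analyze such interpolators by combining an inequality valid for all feasible points with an upper bound on the optimal value. We follow this plan. It was used for $p=2$ and proportional dimensions in \cite[Section 4.4]{ZKSS21}, and for $1\le p\le2$ and $n/m$ large in \cite{WDY22,DRSY22}. Kur and Pathak \cite{KP26} treat $p=1$ and $n/m$ large without Gaussian comparison. For proportional dimensions, limits of the risk are given by Li and Wei \cite{LW21} for $p=1$, and by Kur \emph{et al.} \cite{KRDM26} for general $p$ (see also the references therein). Such limits do not supply the finite-size bound around $\alpha^*$ that we are after.

Our main tool is Gordon's inequality \cite{Gordon88}, and we use it in two known ways. Step 1 of our proof is a variant of \cite[Theorem 1]{ZKSS21}, with a Gaussian linear form controlled by the distance to a scaled subdifferential, as in \cite{TOH14}. Step 2 applies the inequality to the dual problem. This idea is due to Stojnic \cite{Stojnic13} and also underlies the CGMT.

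\subsection{Our Contributions and Paper Outline}

Our starting observation is that all the constants in the theorem come from one tangent line. The equation that defines $\alpha^*$ says that the height of a certain convex function, multiplied by the intercept of its tangent, equals $m-1$. The slope of this tangent determines a convex body in which we find a nearly optimal feasible point. Comparing it with the minimizer gives near equality in a two-term Cauchy--Schwarz inequality. This bounds the length of the minimizer from both sides at once, and the quantity in the non-degeneracy hypothesis appears as the coefficient of the defect. We need no lasso, no singular value estimate, no a priori bound on the minimizer, and no saddle point analysis.

Section \ref{sec:stability} states and proves the theorem, for all $1\le p<\infty$. Appendix \ref{app:gauss} quotes the two standard facts about Gaussian vectors that we use; both are also used in \cite{DG17}. Appendix \ref{app:lemmata} checks that the constants are well defined (Lemma \ref{lem:q}). The rest of that appendix is not needed for the theorem. It removes the non-degeneracy hypothesis, recovers the limits of $\alpha^*$ for $p\in\set{1,2}$, and reproves generic uniqueness of $\spinv(\mA)$. No result of \cite{DG17,DG19} is assumed.

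\section{Numerical Stability}
\label{sec:stability}

We write $\norm{\,\cdot\,}$ and $\dist$ for the Euclidean norm and distance. Let $1/p+1/p^*=1$, let $\vh\sim\mathcal N(\vzero,\mI_n)$, and for $t\ge0$ put
\[
  \setC_t\bydef\set{\vv\in\R^n:\norm{\vv}_{p^*}\le t},\qquad
  q(t)\bydef\E\,\dist(\vh,\setC_t),\qquad
  D(t)\bydef\tfrac1n\,q(t)^2 .
\]
The support function of $\setC_t$ is $t\norm{\,\cdot\,}_p$, so the usual formula for the distance to a closed convex set reads
\begin{equation}\label{eq:dist}
  \dist(\vh,\setC_t)=\max_{\norm{\vx}\le1}\ \big[\vh^\T\vx-t\norm{\vx}_p\big].
\end{equation}
In particular $q$ is convex. Lemma \ref{lem:q} shows that $q$ is smooth on $(0,\infty)$ with $q'<0$, and that the number $t^*$ below exists.

\begin{theorem}\label{thm:main}
Let $\mA\in\R^{m\times n}$ have iid standard normal entries, where $2\le m\le n$. Let $\delta\bydef(m-1)/n$ and $1\le p<\infty$. Write $t^*$ for the only positive root of $D(t)-\frac t2D'(t)=\delta$, and set
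\[
  \alpha^*\bydef\sqrt{\frac{D(t^*)}{\delta(\delta-D(t^*))}},\qquad
  \gamma\bydef-t^*D'(t^*)>0 .
\]
Then for every $0<\epsilon\le1$, with $c=1600^{-2}$,
\begin{equation}\label{eq:main}
  \prob\left[\abs{\tfrac nm\norm{\ginv{p}{\mA}}_F^2-(\alpha^*)^2}\ge\epsilon(\alpha^*)^2\right]
  \le 3n\,\e^{-c\gamma^2n\epsilon^4}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 3.1]{DG17}. That theorem assumes $p\le2$ and $\gamma\ge\gamma(\delta)>0$ for $n\ge N(\delta)$, and bounds the same probability by $\frac{n}{C_1\epsilon}\e^{-C_2n\epsilon^4}$ for $n\ge\max(2/(1-\delta),N(\delta))$. By \eqref{eq:main} we may take $C_1=1/3$ and $C_2=c\,\gamma(\delta)^2$.

The assumption on $\gamma$ can in fact be dropped. Note that $n\ge2/(1-\delta)$ is another way of writing $m<n$.

\begin{corollary}[all $p$]\label{cor:all}
If $m<n$, then for every $1\le p<\infty$ the probability in \eqref{eq:main} is at most
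\[
  3n\exp\left(-\tfrac{c}{64}\,\delta^3(1-\delta)^3\,n\epsilon^4\right).
\]
\end{corollary}

For the MPP and the sparse pseudoinverse, $\alpha^*$ has a limit in closed form. Together with Corollary \ref{cor:all}, the next statement recovers \cite[Corollaries 3.1 and 3.2]{DG17}.

\begin{corollary}[$p=2$ and $p=1$]\label{cor:limits}
Fix $0<\delta<1$ and let $t_1\bydef\sqrt2\,\erfc^{-1}(\delta)$. Then
\[
  \lim_{n\to\infty}(\alpha^*)^2=
  \begin{cases}
    (1-\delta)^{-1}, & p=2,\\[2pt]
    \Big(\sqrt{2/\pi}\;t_1\e^{-t_1^2/2}-\delta t_1^2\Big)^{-1}-\delta^{-1}, & p=1.
  \end{cases}
\]
\end{corollary}

Both corollaries are proved in Appendix \ref{app:lemmata}. We make three remarks before proving the theorem.
\begin{enumerate}
  \item The proof bounds all minimizers on the same event. It therefore does not rely on uniqueness for $p=1$, although uniqueness holds almost surely (Lemma \ref{lem:unique}).
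  \item The result for one column, Lemma \ref{lem:column}, uses only the fact that $\norm{\,\cdot\,}_p$ is a norm. It holds for any norm on $\R^n$, with $\setC_t$ the dual ball of radius $t$.
  \item The power $\epsilon^4$ is the same as in \cite{DG17}. We do not address whether it can be improved.
\end{enumerate}

\subsection{Proof of the Concentration Result, Theorem \ref{thm:main}}

As in \cite{DG17}, we deduce the theorem from a statement about one column.

\begin{lemma}\label{lem:column}
In the setting of Theorem \ref{thm:main}, let $\eta\bydef\gamma\epsilon^2\sqrt n/800$ and suppose that $\eta\ge2$. With probability at least $1-4(n+2)\e^{-\eta^2/2}$, every minimizer $\vx^*$ of $\norm{\vx}_p$ subject to $\mA\vx=\ve_1$ satisfies
\[
  \abs{n\norm{\vx^*}^2-(\alpha^*)^2}<\epsilon(\alpha^*)^2 .
\]
\end{lemma}

The right-hand side of \eqref{eq:main} equals $3n\e^{-\eta^2/4}$. It exceeds $1$ if $\eta<2$, so we assume $\eta\ge2$. Almost surely $\mA$ has rank $m$, and then $\mA\mX\mA=\mA$ is equivalent to $\mA\mX=\mI_m$. Hence the $i$th column $\vx_i^*$ of $\ginv{p}{\mA}$ minimizes $\norm{\vx}_p$ subject to $\mA\vx=\ve_i$. Permuting the rows of $\mA$ preserves its law, so Lemma \ref{lem:column} applies to each column. Since $\frac nm\norm{\ginv{p}{\mA}}_F^2$ is the average of the numbers $n\norm{\vx_i^*}^2$, the probability $P$ in \eqref{eq:main} satisfies
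\[
  P^2\le P\le4m(n+2)\,\e^{-\eta^2/2}\le9n^2\e^{-\eta^2/2}.
\]
Taking square roots gives \eqref{eq:main}. \qed

\subsection{Proof of the Vector Result, Lemma \ref{lem:column}}

\paragraph{The tangent line.}
Let $k\bydef m-1$, and define the positive numbers
\[
  a\bydef q(t^*),\qquad b\bydef-t^*q'(t^*),\qquad w\bydef a+b .
\]
Since $D=q^2/n$, the definitions of $t^*$, $\gamma$ and $\alpha^*$ become
\begin{equation}\label{eq:constants}
  aw=k,\qquad \gamma=\frac{2ab}{n},\qquad (\alpha^*)^2=\frac{n}{bw}.
\end{equation}
Put $f(\vx)\bydef t^*\norm{\vx}_p$ and $d_\tau(\vh)\bydef\dist(\vh,\setC_{\tau t^*})$. The convex function $q$ lies above its tangent at $t^*$, that is,
\begin{equation}\label{eq:tangent}
  \E\,d_\tau(\vh)\ge w-b\tau\qquad\text{for all }\tau\ge0 .
\end{equation}
At $\tau=0$ this gives $w\le\E\norm{\vh}\le\sqrt n$, and therefore
\begin{equation}\label{eq:eta}
  \eta=\frac{\epsilon^2ab}{400\sqrt n}\le\frac{\epsilon^2ab}{400\,w}\le\frac{b}{400}.
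\end{equation}

\paragraph{A good event.}
Let $\vg\sim\mathcal N(\vzero,\mI_m)$ be independent of $\vh$, and let $\setS$ be the sphere $\{\vv\in\R^m:v_1=0,\ \norm{\vv}^2=k\}$. Writing $\vg=(g_1,\tilde\vg)$ we have
\[
  \E\,\dist^2(\vg,\setS)=1+\E\big(\norm{\tilde\vg}-\sqrt k\big)^2
  \le1+\tfrac1k\,\E\big(\norm{\tilde\vg}^2-k\big)^2=3,
\]
so $\E\,\dist(\vg,\setS)\le\eta$. Let $\setE$ be the event on which
\[
  \dist(\vg,\setS)\le2\eta,\qquad
  d_1(\vh)\le a+\eta,\qquad
  d_{j/b}(\vh)\ge w-j-\eta\quad(j=1,\dots,n).
\]
In view of \eqref{eq:tangent}, each of these $n+2$ conditions fails only if a $1$-Lipschitz function deviates from its mean by more than $\eta$ in a given direction. Lemma \ref{lem:conc} thus gives $\prob[\setE^c]\le(n+2)\e^{-\eta^2/2}$. Replacing $\vg$ by a nearest point of $\setS$, we see that on $\setE$
\begin{equation}\label{eq:g}
  \abs{\,\norm{r\vg-\sigma\ve_1}-\sqrt{kr^2+\sigma^2}\,}\le2\eta r\qquad\text{for all }r,\sigma\ge0 .
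\end{equation}

\paragraph{Step 1: an inequality for all feasible points.}
We claim that, except with probability $2\prob[\setE^c]$,
\begin{equation}\label{eq:lower}
  \sqrt{k\norm{\vx}^2+1}\le(a+3\eta)\norm{\vx}+f(\vx)\qquad\text{whenever }\mA\vx=\ve_1 .
\end{equation}
Let $\Delta(\vx)$ be the right-hand side minus the left-hand side. On $\setE$, formula \eqref{eq:dist} gives $\vh^\T\vx\ge-(a+\eta)\norm{\vx}-f(\vx)$ for every $\vx\in\R^n$. Combining this with \eqref{eq:g},
\[
  \max_{\norm{\vy}=1}\Big[\norm{\vx}\vg^\T\vy+\vh^\T\vx-y_1+\Delta(\vx)\Big]
  =\big\lVert\norm{\vx}\vg-\ve_1\big\rVert+\vh^\T\vx+\Delta(\vx)\ge0 .
\]
By Gordon's inequality (Theorem \ref{thm:gordon}), for each $R>0$ the event
\[
  \min_{\norm{\vx}\le R}\ \max_{\norm{\vy}=1}\Big[\vy^\T(\mA\vx-\ve_1)+\Delta(\vx)\Big]<0
\]
has probability at most $2\prob[\setE^c]$. These events increase with $R$, so their union obeys the same bound. Outside the union, $\mA\vx=\ve_1$ implies $\Delta(\vx)\ge0$, which is \eqref{eq:lower}.

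\paragraph{Step 2: a feasible point of small norm.}
We claim that, except with probability $2\prob[\setE^c]$,
\begin{equation}\label{eq:upper}
  \sqrt{bw}\,f(\vx^*)\le b+8\eta .
\end{equation}
Consider the convex body $\setK\bydef\set{\vx:\norm{\vx}\le1,\ f(\vx)\le b}$. We dualize the second constraint, which is strictly satisfied at $\vx=\vzero$. By Lagrange duality and \eqref{eq:dist},
\[
  \max_{\vx\in\setK}\vh^\T\vx=\inf_{\tau\ge0}\big[d_\tau(\vh)+b\tau\big].
\]
On $\setE$ this is at least $w-2\eta$. Indeed, if $b\tau\ge n$ the bracket is at least $n\ge w$. Otherwise $j-1\le b\tau<j$ for some $j\in\set{1,\dots,n}$, and the bracket is at least $d_{j/b}(\vh)+j-1\ge w-\eta-1$.

Let $\sigma\bydef\sqrt{w(b-8\eta)}$, which is positive by \eqref{eq:eta}. Then $\sqrt{k+\sigma^2}=\sqrt{w^2-8w\eta}\le w-4\eta$. Choosing $\vx\in\setK$ to maximize $\vh^\T\vx$ and using \eqref{eq:g}, we find that on $\setE$ every unit vector $\vy$ satisfies
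\[
  \max_{\vx\in\setK}\Big[\vh^\T\vx+\norm{\vx}\vg^\T\vy-\sigma y_1\Big]
  \ge(w-2\eta)-\big(\sqrt{k+\sigma^2}+2\eta\big)\ge0 .
\]
We now apply Theorem \ref{thm:gordon} to $\mA^\T$. Except with probability $2\prob[\setE^c]$,
\[
  \min_{\norm{\vy}=1}\ \max_{\vx\in\setK}\ \vy^\T(\mA\vx-\sigma\ve_1)\ge0 .
\]
This says that no hyperplane strictly separates $\sigma\ve_1$ from the compact convex set $\mA\setK$. Hence $\mA\vx=\sigma\ve_1$ for some $\vx\in\setK$, and $f(\vx^*)\le f(\vx/\sigma)\le b/\sigma$. It follows that $\sqrt{bw}\,f(\vx^*)\le b\,(1-8\eta/b)^{-1/2}$. This implies \eqref{eq:upper}, because $(1-u)^{-1/2}\le1+u$ for $0\le u\le\frac12$.

\paragraph{Step 3: combining the two bounds.}
Both \eqref{eq:lower} and \eqref{eq:upper} hold with probability at least $1-4\prob[\setE^c]$. Assume that they do, and let
\[
  \rho\bydef\sqrt{bw}\,\norm{\vx^*}=\sqrt n\norm{\vx^*}/\alpha^*,\qquad M\bydef\max(1,\rho).
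\]
We must show that $\abs{\rho^2-1}<\epsilon$. Evaluate \eqref{eq:lower} at $\vx^*$ and multiply by $\sqrt{bw}$. Using $k=aw$, $w=a+b$ and \eqref{eq:upper}, we obtain
\[
  \sqrt{(a+b)(a\rho^2+b)}-(a\rho+b)\le3\eta\rho+8\eta\le11\eta M .
\]
The square root and $a\rho+b$ are each at most $wM$. Multiplying by their sum and using \eqref{eq:eta},
\[
  ab(\rho-1)^2=(a+b)(a\rho^2+b)-(a\rho+b)^2\le22\,\eta wM^2\le\tfrac1{16}\,ab\,\epsilon^2M^2 .
\]
Thus $\abs{\rho-1}\le\epsilon M/4$. As $\epsilon\le1$, this forces $M\le\frac43$, and so $\abs{\rho^2-1}\le\frac\epsilon3\cdot\frac73<\epsilon$. \qed

\section{Conclusion}

We derived the concentration theorem of Dokmani\'c and Gribonval from Gaussian concentration, two applications of Gordon's inequality, and one algebraic identity. The proof is short because the optimal value is never identified with a saddle value. One tangent line provides both a lower and an upper bound, and the two bounds are compatible only when $\sqrt n\norm{\vx^*}$ is close to $\alpha^*$.

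The result holds for every $1\le p<\infty$. For $m<n$ it needs no further hypothesis, and its constants do not depend on $p$. The remaining question from \cite{DG19} about sharper error bars seems to need a different idea: our last step takes the square root of an error in the optimal value, and this is where the power $\epsilon^4$ comes from.

\section*{Appendices}
\appendix

\section{Results about Gaussian vectors and matrices}
\label{app:gauss}

\subsection{Concentration of Lipschitz functions}

\begin{lemma}[{\cite[Theorems 5.6 and 3.20]{BLM13}}]\label{lem:conc}
Let $\vh$ be a standard Gaussian vector and $F$ a $1$-Lipschitz function. For $u>0$, each of the events $F(\vh)\ge\E F(\vh)+u$ and $F(\vh)\le\E F(\vh)-u$ has probability at most $\e^{-u^2/2}$. Moreover, $\var[F(\vh)]\le1$.
\end{lemma}

\subsection{Gordon's inequality}

We use Gordon's inequality \cite[Lemma 3.1]{Gordon88} in the form given in \cite[Theorem 3(i)]{TOH15}. It requires no convexity.

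\begin{theorem}\label{thm:gordon}
Let $\mathcal V\subset\R^{n}$ and $\mathcal U\subset\R^{m}$ be non-empty compact sets, with $m$ and $n$ arbitrary, and let $\psi$ be continuous on $\mathcal V\times\mathcal U$. Let $\mG\in\R^{m\times n}$, $\vg\in\R^m$ and $\vh\in\R^n$ have independent standard normal entries, and put
\begin{align*}
  \Phi&\bydef\min_{\vv\in\mathcal V}\max_{\vu\in\mathcal U}\big[\vu^\T\mG\vv+\psi(\vv,\vu)\big],\\
  \phi&\bydef\min_{\vv\in\mathcal V}\max_{\vu\in\mathcal U}\big[\norm{\vv}\vg^\T\vu+\norm{\vu}\vh^\T\vv+\psi(\vv,\vu)\big].
\end{align*}
Then $\prob[\Phi<z]\le2\prob[\phi\le z]$ for every $z\in\R$. Letting $z$ increase to $0$ gives $\prob[\Phi<0]\le2\prob[\phi<0]$.
\end{theorem}

\section{Lemmata for Section \ref{sec:stability}}
\label{app:lemmata}

\begin{lemma}[The constants are well defined]\label{lem:q}
The function $q$ is positive, continuous and convex on $[0,\infty)$. It is smooth on $(0,\infty)$, where $q'<0$. The function $D(t)-\frac t2D'(t)$ is strictly decreasing on $(0,\infty)$ and takes each value $\delta\in(0,1-\frac1n]$.
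\end{lemma}

\begin{proof}
Convexity follows from \eqref{eq:dist}, and positivity from the boundedness of $\setC_t$. Since $\dist(\vh,\setC_t)\le\norm{\vh}$, dominated convergence shows that $q$ is continuous and tends to $0$ at infinity. The substitution $\vh=t\vz$ gives
\[
  q(t)=(2\pi)^{-n/2}\,t^{n+1}\int_{\R^n}\dist(\vz,\setC_1)\,\e^{-t^2\norm{\vz}^2/2}\,\mathrm d\vz,
\]
which is smooth for $t>0$. A positive convex function that tends to $0$ has a negative derivative.

The intercept of the tangent, $W(t)\bydef q(t)-tq'(t)$, satisfies $q(t)\le W(t)\le q(0)$ and $W'=-tq''\le0$. Hence $D-\frac t2D'=qW/n$ decreases strictly and continuously from $q(0)^2/n$ to $0$. Finally, $q(0)=\E\norm{\vh}$ equals $\kappa_n\bydef\sqrt2\,\Gamma(\frac{n+1}2)/\Gamma(\frac n2)$. From $\kappa_n\kappa_{n+1}=n$ and $\kappa_{n+1}^2\le n+1$ we get $q(0)^2/n\ge\frac n{n+1}>1-\frac1n$.
\end{proof}

For the corollaries, let $Z\sim\mathcal N(0,1)$ and $\theta(u)\bydef\E(\abs Z-u)_+^2$ for $u>0$. Then
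\begin{equation}\label{eq:theta}
  \E\,\dist^2(\vh,[-u,u]^n)=n\,\theta(u),\qquad \theta(u)\le\frac{3}{16u^2},
\end{equation}
where the inequality follows from $(\abs Z-u)_+\le Z^2/(4u)$. Corollary \ref{cor:all} is obtained by inserting the next bound in \eqref{eq:main}.

\begin{lemma}[Non-degeneracy]\label{lem:gamma}
If $2\le m<n$ and $1\le p<\infty$, then $\gamma\ge\frac18\big(\delta(1-\delta)\big)^{3/2}$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:constants} and \eqref{eq:tangent}; note that $a^2\le k\le w^2$. Let $s\bydef t^*n^{-1/p^*}$ and $\mu\bydef1-m/n$, so that $\mu\ge(1-\delta)/2$. By H\"older's inequality,
\[
  [-s,s]^n\subseteq\setC_{t^*}\subseteq\set{\vv:\norm{\vv}_1\le sn}.
\]

The first inclusion, \eqref{eq:tangent} and \eqref{eq:theta} give $w-b\tau\le\sqrt{n\theta(\tau s)}\le\sqrt n/(2\tau s)$ for all $\tau>0$. Taking $\tau=w/(2b)$ yields $2b\ge sw^2/\sqrt n$. Therefore
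\[
  \gamma=\frac{2ab}n\ge\frac{s\,kw}{n^{3/2}}\ge s\,\delta^{3/2}.
\]

The second inclusion bounds $s$ from below. For real $z,v$ and $u>0$ we have
\[
  (z-v)^2+2u\abs v\ \ge\ z^2-2(\abs z-u)_+\abs v+v^2\ \ge\ z^2-(\abs z-u)_+^2 .
\]
Apply this to the coordinates of $\vh$ and of its projection onto $\setC_{t^*}$, sum, and take expectations. With the variance bound of Lemma \ref{lem:conc} we obtain
\[
  n\big(1-\theta(u)-2us\big)\le\E\,\dist^2(\vh,\setC_{t^*})\le a^2+1\le m .
\]
Thus $2us\ge\mu-3/(16u^2)$, and $u=\mu^{-1/2}$ gives $s\ge\frac{13}{32}\mu^{3/2}\ge\frac18(1-\delta)^{3/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
Let $D_n(t)\bydef D(t\sqrt n)$ if $p=2$, and $D_n(t)\bydef D(t)$ if $p=1$. If $\tau_n$ is the root of $D_n(t)-\frac t2D_n'(t)=\delta$, then
\begin{equation}\label{eq:alpha}
  (\alpha^*)^2=\big(\delta-D_n(\tau_n)\big)^{-1}-\delta^{-1}.
\end{equation}
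The functions $D_n$ have a differentiable pointwise limit $D_\infty$ on $(0,\infty)$. For $p=2$ we have $\sqrt{D_n(t)}=\E(\norm{\vh}/\sqrt n-t)_+$, so $D_\infty(t)=(1-t)_+^2$. For $p=1$, \eqref{eq:theta} and Lemma \ref{lem:conc} give $0\le\theta-D_n\le1/n$, so $D_\infty=\theta$.

Each $D_n$ is convex, so its derivative lies between its left and right difference quotients. Hence $D_n'\to D_\infty'$, and the decreasing functions $D_n-\frac t2D_n'$ converge pointwise to
\[
  D_\infty(t)-\tfrac t2D_\infty'(t)=
  \begin{cases}
    (1-t)_+, & p=2,\\
    \E\big[\abs Z(\abs Z-t)_+\big]=\erfc(t/\sqrt2), & p=1,
  \end{cases}
\]
where the last equality is an integration by parts. The limit crosses the level $\delta$ strictly at a single point $t_\infty$, equal to $1-\delta$ for $p=2$ and to $t_1$ for $p=1$. By monotonicity, $\tau_n\to t_\infty$ and $D_n(\tau_n)\to D_\infty(t_\infty)$. For $p=2$ we have $\delta-D_\infty(t_\infty)=\delta(1-\delta)$, and for $p=1$
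\[
  \delta-D_\infty(t_\infty)=t_1\,\E(\abs Z-t_1)_+=\sqrt{2/\pi}\;t_1\e^{-t_1^2/2}-\delta t_1^2 .
\]
Both numbers are positive, and we conclude by \eqref{eq:alpha}.
\end{proof}

For completeness we also reprove the uniqueness theorem of \cite[Section 2]{DG17}, whose hypotheses hold for almost every matrix. The argument is the one Tibshirani \cite{Tibshirani13} gave for the lasso, applied directly to the dual linear program.

\begin{lemma}[Generic uniqueness]\label{lem:unique}
Let $\mA\in\R^{m\times n}$, $m<n$, have columns $\va_1,\dots,\va_n$. Suppose that no $\pm\va_j$ lies in the affine span of at most $m$ of the other columns, taken with arbitrary signs, and that no $\ve_i$ lies in the linear span of fewer than $m$ columns. Then $\spinv(\mA)$ is unique and has exactly $m$ non-zeros in each column.
\end{lemma}

\begin{proof}
Any $m+1$ columns are affinely independent, so $\mA$ has rank $m$ and the problem splits over columns. Fix $i$. By linear programming duality there is a vector $\vy$ such that every minimizer of $\norm{\vx}_1$ subject to $\mA\vx=\ve_i$ is supported in $I\bydef\{j:|\va_j^\T\vy|=1\}$. With suitable signs, the columns indexed by $I$ lie on the hyperplane $\set{\vv:\vv^\T\vy=1}$, so any linear dependence among them is an affine dependence. A minimal one involves at most $m+1$ columns, which the first hypothesis excludes. These columns are therefore linearly independent, and the minimizer is unique with at most $m$ non-zeros. By the second hypothesis it cannot have fewer.
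\end{proof}

\end{document}
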